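\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rlt}{\rho_{<}}
\newcommand{\exlt}{\operatorname{ex}_{<}}
\newcommand{\Pvec}{\vec P}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\T}{{\mathsf T}}

\title{Sectorial matrices and optimal hosts for relative Tur\'an densities of ordered graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
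An ordered graph $G$ is a nearly optimal host for $F$ if no $F$-free subgraph of $G$ keeps much more than the proportion $\rho_<(F)$ of its edges, where $\rho_<(F)$ is the relative Tur\'an density. We characterize the nearly optimal hosts for every monotone path, answering a problem of Reiher, R\"odl, Sales and Schacht. For the path with $k$ edges, they are the graphs whose forward and backward degrees almost agree and whose upper-triangular adjacency matrix has its numerical range almost inside the sector $|\arg z|\le\pi/k$. This angle determines how sparse such a host must be. The proportion of edges that can be kept in every host of edge density at least $p$ is
\[
\frac{k-1}{2k}+\Theta_k\bigl(p^{2/(k-1)}\bigr).
\]
For an arbitrary ordered graph $F$ we give a short, regularity-free and effective proof of the theorem of Brada\v c et al.\ that templates determine $\rho_<(F)$. It bounds the corresponding error term by $(\log\log(1/p))^{-c}$ with $c=c(F)>0$. An error of order $1/\log(1/p)$ can occur.
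\end{abstract}

\section{Introduction}

Given ordered graphs $G$ and $F$, write $\exlt(G,F)$ for the largest number of edges in a subgraph of $G$ without an ordered copy of $F$. We call $G$ a \emph{host}, and always assume that it has an edge. The relative Tur\'an density of $F$ is
\[
\rlt(F)=\inf_G\frac{\exlt(G,F)}{e(G)}.
\]
A sequence of hosts is \emph{optimal for $F$} if this ratio tends to $\rlt(F)$ along it.

Without the ordering, complete graphs are optimal for every $F$, and the Erd\H os--Stone--Simonovits theorem gives the value~\cite{ES46,ES66}. Pach and Tardos solved the ordered problem for complete hosts~\cite{PT06}, but these hosts are in general no longer optimal. Let $\Pvec_{k+1}$ be the monotone path with $k$ edges. Extending work of Arman, R\"odl and Sales~\cite{ARS}, Reiher, R\"odl, Sales and Schacht~\cite{RRSS} proved that
\[
\rlt(\Pvec_{k+1})=\lambda_k:=\frac{k-1}{2k},
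\]
which is half of the value for complete hosts. Further cases were treated by King et al.~\cite{King} and by Chen~\cite{Chen}, who showed that the triangle-tails $Q_{2,b}$ have relative density $1/2$. Brada\v c, Gishboliner, Illingworth, Janzer, Ranganathan, Versteegen and Williams~\cite{BGI} determined the value in general: $\rlt(F)$ equals the best density $\lambda(F)$ of a template, or palette, construction.

So the infimum is understood. Much less is known about the hosts that approach it. The upper bounds in~\cite{ARS,RRSS,BGI,Chen} all rest on one binary construction, with equally many edges on each of $d$ dyadic scales. Its edge density is about $d2^{-d}$, and an error of $\eps$ calls for $d$ of order at least $1/\eps$. Reiher, R\"odl, Sales and Schacht~\cite[Problem~4.3]{RRSS} asked for the structure of all hosts whose \emph{surplus}
\[
s_k(G)=\frac{\exlt(G,\Pvec_{k+1})}{e(G)}-\lambda_k
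\]
is less than $\eps$. They asked in particular whether such hosts must resemble the binary construction, and suggested that one might assume $e(G)\ge\eps\, v(G)^2$.

Our answer uses two parameters. Let $d^+(x)$ and $d^-(x)$ count the later and the earlier neighbours of $x$. The \emph{imbalance} of $G$ is
\[
\iota(G)=\frac1{e(G)}\sum_x|d^+(x)-d^-(x)|.
\]
Let $A$ be the upper-triangular adjacency matrix of $G$, so that $A_{xy}=1$ if $x<y$ and $xy\in E(G)$, and $A_{xy}=0$ otherwise. The \emph{sector defect} $\sigma_k(G)$ is the minimum of $\tr(D)/e(G)$ over all non-negative diagonal matrices $D$ such that
\[
z^*(A+D)z\ \text{ lies in the closed sector }\ |\arg\zeta|\le\pi/k\qquad\text{for all }z\in\mathbb C^{V(G)}.
\]
Thus $\sigma_k(G)$ measures the weight of the loops that one must add to make $A$ sectorial with angle $\pi/k$.

\begin{theorem}[Main theorem]\label{thm:main}
For every $k\ge2$ there is $c_k>0$ such that every host $G$ satisfies
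\[
\max\left\{\frac{\iota(G)^2}{32},\ \frac{c_k\,\sigma_k(G)}{\log(2+1/\sigma_k(G))}\right\}
\le s_k(G)\le\frac{\iota(G)+\sigma_k(G)}2.
\]
In particular, a sequence of hosts is optimal for $\Pvec_{k+1}$ if and only if $\iota\to0$ and $\sigma_k\to0$.
\end{theorem}

As $k$ grows the sector closes, and the condition becomes purely combinatorial. Write $\vec e(X,Y)$ for the number of edges $xy$ with $x<y$, $x\in X$ and $y\in Y$.

\begin{corollary}\label{cor:allpaths}
A sequence of hosts is optimal for all monotone paths if and only if the largest cut has $(\frac12+o(1))e(G)$ edges and $\max_{X,Y}|\vec e(X,Y)-\vec e(Y,X)|=o(e(G))$.
\end{corollary}

The angle also decides how dense a good host can be. For $0<p\le1/4$ put
\[
\rlt(F;p)=\inf\left\{\frac{\exlt(G,F)}{e(G)}:e(G)\ge p\,v(G)^2\right\}.
\]
This quantity tends to $\rlt(F)$ as $p\to0$.

\begin{theorem}[Density law]\label{thm:law}
For every $k\ge2$ and $0<p\le1/4$,
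\[
\rlt(\Pvec_{k+1};p)=\frac{k-1}{2k}+\Theta_k\bigl(p^{2/(k-1)}\bigr).
\]
\end{theorem}

The densest hosts with surplus at most $\eps$ therefore have density of order $\eps^{(k-1)/2}$. This settles the two follow-up points in~\cite{RRSS}. Nearly optimal hosts need not resemble the binary construction, since they can be exponentially denser. On the other hand, for $k\ge4$ and small $\eps$ none of them has $\eps\,v(G)^2$ edges. The same construction gives $\rlt(Q_{2,b};p)\le\frac12+O_b(p^{2/(2b-1)})$, a polynomial form of Chen's theorem.

For a general ordered graph we make the theorem of Brada\v c et al.\ effective. Binary-level graphs and $\lambda(F)$ are defined in Section~\ref{sec:prelim}.

\begin{theorem}[Effective rich-level forcing]\label{thm:general}
Let $F$ be an ordered graph with $f$ vertices and at least one edge, let $0<\eps\le1$, and put $q=\lceil4/\eps\rceil$. Every binary-level graph with at least $2^{2f^2q^{2f+4}}$ levels of density at least $\lambda(F)+\eps$ contains $F$. Consequently, as $p\to0$,
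\[
\lambda(F)\le\rlt(F;p)\le\lambda(F)+O_F\bigl((\log\log(1/p))^{-1/(2f+4)}\bigr).
\]
\end{theorem}

The existence of some bound on the number of levels is due to~\cite{BGI}; we know of no earlier explicit bound valid for all $F$. Our proof does not use their results. No polynomial rate is possible in general, since one ordered matching has error at least of order $1/\log(1/p)$. We do not close the gap between these two rates.

The results on paths come from one calculation. The surplus is the maximum of a quadratic function of local label distributions. The skew-symmetric part of this function has eigenvalues $i\cot(\pi j/k)$, and the largest of them produces the angle $\pi/k$. The extremal hosts are discrete fractional integrals of order $2/k$, whose Fourier transforms just fit into the sector. Theorem~\ref{thm:general} is proved differently, by an Erd\H os--Rado type selection~\cite{ER} on $q$-tuples of vertices. It is controlled by an entropy version of the martingale smoothing used in~\cite{Chen}.

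Several ingredients come from the study of cuts. Diagonal corrections are due to Delorme and Poljak~\cite{DP}, complex semidefinite programs for labellings to Goemans and Williamson~\cite{GW}, and the truncated Gaussian rounding to Charikar and Wirth~\cite{CW}. Fourier test functions were applied to orderings in~\cite{CMM}. For $k=2$ we are dealing with directed cuts in acyclic digraphs, and there Alon, Bollob\'as, Gy\'arf\'as, Lehel and Scott~\cite{ABGLS} had already found hosts with $m$ edges and surplus $O(m^{-1/5})$.

\subsection*{Organization}

Section~\ref{sec:prelim} recalls templates and binary levels, and reduces the construction of hosts to weighted complete graphs. Section~\ref{sec:form} computes the quadratic form of a path. Section~\ref{sec:main} proves Theorem~\ref{thm:main} and its corollary. Sections~\ref{sec:lower} and~\ref{sec:sharp} prove the two halves of Theorem~\ref{thm:law}. Section~\ref{sec:general} proves Theorem~\ref{thm:general}, and Section~\ref{sec:log} gives the logarithmic obstruction.

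\section{Preliminaries}\label{sec:prelim}

In sums over edges $xy$ we always take $x<y$. If $V(G)=[n]$, the \emph{length} of the edge $e=xy$ is $|e|=y-x$.

\begin{definition}[Templates]
A \emph{template} is a finite digraph, possibly with loops, together with a probability measure $\mu$ on its vertices. Its \emph{weight} is the sum of $\mu(a)\mu(b)$ over all arcs $(a,b)$. It \emph{supports} $F$ if there is a map $\psi$ from $V(F)$ to its vertices such that $(\psi(x),\psi(y))$ is an arc for every edge $xy$ of $F$ with $x<y$. Let $\lambda(F)$ be the supremum of the weights of the templates that do not support $F$.
\end{definition}

Label the vertices of a host independently according to $\mu$, and keep the edges that are mapped to arcs. This shows that $\rlt(F;p)\ge\lambda(F)$ for all $p$, and in particular that $s_k(G)\ge0$.

\begin{definition}[Binary levels]
A \emph{binary-level graph} is a graph on $\{0,1\}^d$, ordered lexicographically. The \emph{level} of a pair is the first coordinate in which its two members differ. There are $2^{2d-\ell-1}$ pairs of level $\ell$, and the \emph{density} of level $\ell$ is the proportion of them that are edges.
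\end{definition}

\begin{lemma}[Weighted hosts]\label{lem:weighted}
Give the pairs $x<y$ in $[n]$ weights $w_{xy}\in(0,1]$ with sum $W$. If every $F$-free graph on $[n]$ has weight at most $\alpha W$, then $\rlt(F;p)\le\alpha$ for all $p<W/n^2$.
\end{lemma}

\begin{proof}
Take intervals $V_1<\cdots<V_n$ of size $M\to\infty$, and join pairs in $V_x\times V_y$ independently with probability $w_{xy}$. By Hoeffding's inequality and a union bound, some outcome $G$ satisfies $e(X,Y)=w_{xy}|X||Y|+o(M^2)$ for all $X\subseteq V_x$ and $Y\subseteq V_y$. In particular $e(G)=(W+o(1))M^2$.

Let $H\subseteq G$ be $F$-free, and put $h_{xy}=e_H(V_x,V_y)/M^2$ and $\Pi=\prod w_{xy}$. Consider the cliques of $G$ with one vertex in each interval. Replacing the edge indicators of $G$ by the constants $w_{xy}$, one pair of intervals at a time, shows that there are $(\Pi+o(1))M^n$ such cliques. In the same way, $(\Pi h_{xy}/w_{xy}+o(1))M^n$ of them have their $V_x$--$V_y$ edge in $H$. The errors are uniform in $H$.

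On each clique, $H$ induces an $F$-free graph, whose weight is at most $\alpha W$. Averaging over the cliques gives $\sum w_{xy}(h_{xy}/w_{xy})\le\alpha W+o(1)$. Hence $e(H)\le(\alpha+o(1))e(G)$.
\end{proof}

The next estimate will be used in both halves of Theorem~\ref{thm:law}. For $0<\beta\le1$ and $\re\zeta>0$, using the principal branch, put
\[
Q_\beta(\zeta)=\re\zeta^{-\beta}-\cot(\pi\beta/2)\,|\im\zeta^{-\beta}|.
\]

\begin{lemma}[Fractional powers]\label{lem:trig}
We have
\[
\frac2\pi\,\frac{\re\zeta}{|\zeta|^{1+\beta}}\le Q_\beta(\zeta)\le\frac\pi2\,\frac{\re\zeta}{|\zeta|^{1+\beta}}
\qquad\text{and}\qquad
|\im\zeta^{-\beta}|\le\frac{|\im\zeta|}{|\zeta|^{1+\beta}}.
\]
\end{lemma}

\begin{proof}
Write $|\arg\zeta|=\pi/2-y$, so that $\sin y=\re\zeta/|\zeta|$. Then $Q_\beta(\zeta)=|\zeta|^{-\beta}\sin(\beta y)/\sin(\pi\beta/2)$. Apply $\beta\sin y\le\sin(\beta y)\le\frac\pi2\beta\sin y$ both to $y$ and to $\pi/2$. The last claim follows from $\sin(\beta|\arg\zeta|)\le\sin|\arg\zeta|$.
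\end{proof}

\section{The quadratic form of a monotone path}\label{sec:form}

For a vector $a$ and a skew-symmetric operator $S$ on a Euclidean space, define
\[
\Phi_{a,S}(v,v')=\langle a,v'-v\rangle-\langle v,v'\rangle+\langle v,Sv'\rangle.
\]
Let $U$ be the $k\times k$ matrix with ones above the diagonal and zeros elsewhere, and let $S_0=U-U^\T$. Then
\begin{equation}\label{eq:U}
2U=\one\one^\T-I+S_0.
\end{equation}
For $k\ge2$, let $S$ be the compression of $S_0$ to the hyperplane $\one^\perp$. Let $a=S_0^\T\one/k\in\one^\perp$, so that $a_r=(2r-k-1)/k$. We abbreviate $\Phi=\Phi_{a,S}$ and $\kappa=\cot(\pi/k)$.

\begin{lemma}[Spectrum]\label{lem:spectrum}
We have $\|S_0\|=\cot(\pi/2k)$. The vectors $e_j=(e^{2\pi ijr/k})_{r=1}^k$ with $1\le j<k$ form an orthogonal eigenbasis for $S$, with eigenvalues $i\cot(\pi j/k)$. In particular $\|S\|=\kappa$.
\end{lemma}

\begin{proof}
For $\omega=e^{2it}\ne1$ and $e=(\omega^r)_{r=1}^k$, summing two geometric series gives
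\[
S_0e=i\cot(t)\,e+\frac{\omega(\omega^k+1)}{\omega-1}\,\one.
\]
The roots of $\omega^k=-1$ give an eigenbasis for $S_0$. The roots $\omega\ne1$ of $\omega^k=1$ give one for $S$.
\end{proof}

\begin{lemma}[Surplus formula]\label{lem:surplus}
Let $G$ have non-negative edge weights $w_{xy}$ with sum $W$. The largest weight of a $\Pvec_{k+1}$-free subgraph of $G$ is
\[
\lambda_kW+\frac12\max\sum_{xy}w_{xy}\Phi(v_x,v_y),
\]
where each $v_x$ ranges over the vectors in $\one^\perp$ with all coordinates at least $-1/k$. These vectors satisfy $|v_x|\le1$ and $|\langle a,v_x\rangle|\le1$.
\end{lemma}

\begin{proof}
A graph is $\Pvec_{k+1}$-free if and only if its vertices can be labelled by $[k]$ so that the labels increase along every edge. For the non-trivial direction, label $x$ by the number of vertices in a longest monotone path ending at $x$. The optimum does not change if we let each $x$ choose its label independently from a distribution $\mu_x=\one/k+v_x$. The edge $xy$ is then kept with probability $\mu_x^\T U\mu_y$, and by~\eqref{eq:U} this equals $\lambda_k+\frac12\Phi(v_x,v_y)$. Finally, $|v_x|\le|\mu_x|\le1$ and $|\langle a,v_x\rangle|=|\langle a,\mu_x\rangle|\le1$.
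\end{proof}

There are two ways to beat the uniformly random labelling. One tilts the distributions $\mu_x$ in the direction $a$. The other rotates them in the plane where $S$ is largest.

\begin{lemma}[Drift]\label{lem:drift}
Let $g:V(G)\to[-1,1]$ and $\Delta=\frac1{e(G)}\sum_{xy\in E(G)}(g_y-g_x)$. Then $s_k(G)\ge\Delta^2/32$.
\end{lemma}

\begin{proof}
We may assume $\Delta\ge0$. Take $v_x=\tau g_xa$ with $\tau=\Delta/(2k)\le1/k$. Since $\langle a,Sa\rangle=0$ and $|a|^2=(k^2-1)/(3k)\ge k/4$, Lemma~\ref{lem:surplus} gives
\[
2s_k(G)\ge|a|^2(\tau\Delta-\tau^2)\ge\frac k4\cdot\frac{\Delta^2}{4k}.\qedhere
\]
\end{proof}

Define the Hermitian matrix $M=\frac12\bigl((1-i\kappa)A+(1+i\kappa)A^\T\bigr)$. Then
\[
z^*Mz=\re\bigl((1-i\kappa)z^*Az\bigr)=\re z^*Az+\kappa\im z^*Az.
\]
Put
\[
\sigma_k^*(G)=\frac1{e(G)}\max\{-z^*Mz:|z_x|\le1\text{ for all }x\}.
\]

\begin{lemma}[Rotation]\label{lem:rotation}
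Every host satisfies $\sigma_k^*(G)\le4k\,s_k(G)$.
\end{lemma}

\begin{proof}
Let $|z_x|\le1$ for all $x$, and let $\zeta$ be uniformly distributed on the unit circle. The vectors $v_x=\frac1k\re(\zeta z_xe_1)$ are admissible in Lemma~\ref{lem:surplus}. Since $\E\zeta=\E\zeta^2=0$ and $e_1^*(S-I)e_1=k(i\kappa-1)$,
\[
\E\,\Phi(v_x,v_y)=-\frac1{2k}\re\bigl((1-i\kappa)\bar z_xz_y\bigr).
\]
Summing over the edges gives $2s_k(G)e(G)\ge-z^*Mz/(2k)$.
\end{proof}

\section{Proof of the characterization}\label{sec:main}

\begin{lemma}[Rounding]\label{lem:rounding}
For some $c'_k>0$, every host satisfies
\[
\frac{c'_k\,\sigma_k(G)}{\log(2+1/\sigma_k(G))}\le\sigma_k^*(G)\le\sigma_k(G).
\]
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_k(G)$. The sector $|\arg\zeta|\le\pi/k$ is the set where $\re\zeta\ge\kappa|\im\zeta|$. Replacing $z$ by $\bar z$ conjugates $z^*(A+D)z$. So a real diagonal matrix $D$ is admissible in the definition of $\sigma$ if and only if $M+D$ is positive semidefinite; non-negativity of $D$ is automatic, because $M$ has zero diagonal. This gives the upper bound. It also shows that $\sigma>0$, as $M$ is non-zero and has trace zero.

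By semidefinite duality, $\sigma e(G)=-\tr(MX)$ for some positive semidefinite Hermitian $X$ with unit diagonal. Let $z$ be a circularly symmetric complex Gaussian vector with $\E zz^*=X$, so that $\E z^*Mz=-\sigma e(G)$. Let $u_x=z_x$ if $|z_x|\le T$, and $u_x=0$ otherwise. As $|z_x|^2$ is exponentially distributed with mean $1$,
\[
\E|z_x-u_x|^2=\eta^2,\qquad\text{where }\eta^2=(1+T^2)e^{-T^2}.
\]
By Cauchy--Schwarz, $|\E\bar z_xz_y-\E\bar u_xu_y|\le2\eta$. Also $|1-i\kappa|=1/\sin(\pi/k)\le k/2$. Hence
\[
-\E u^*Mu\ge(\sigma-k\eta)e(G).
\]
Take $T^2=C_k\log(2+1/\sigma)$, with $C_k$ so large that $k\eta\le\sigma/2$ for all $\sigma>0$. Testing with $u/T$ gives $\sigma_k^*(G)\ge\sigma/(2T^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For every function $g$ on $V(G)$,
\begin{equation}\label{eq:parts}
\sum_{xy\in E(G)}(g_y-g_x)=\sum_xg_x\bigl(d^-(x)-d^+(x)\bigr).
\end{equation}
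Taking $g$ to be the sign of $d^--d^+$ in Lemma~\ref{lem:drift} gives $s_k(G)\ge\iota(G)^2/32$. The other lower bound follows from Lemmas~\ref{lem:rotation} and~\ref{lem:rounding}.

For the upper bound, let the vectors $v_x$ be as in Lemma~\ref{lem:surplus}. By~\eqref{eq:parts} with $g_x=\langle a,v_x\rangle$, the linear terms of $\sum_{xy}\Phi(v_x,v_y)$ contribute at most $\iota(G)e(G)$.

For the quadratic terms, expand $v_x=\sum_jz^j_x\,e_j/\sqrt k$ and put $\kappa_j=\cot(\pi j/k)$. Let $D$ attain $\sigma_k(G)$. Since $|\kappa_j|\le\kappa$ and $(z^j)^*(A+D)z^j$ lies in the sector,
\begin{align*}
\sum_{xy\in E(G)}\langle v_x,(S-I)v_y\rangle
&=-\sum_j\Bigl(\re\,(z^j)^*Az^j+\kappa_j\im\,(z^j)^*Az^j\Bigr)\\
&\le\sum_j(z^j)^*Dz^j=\sum_xD_{xx}|v_x|^2\le\tr D.
\end{align*}
Thus $2s_k(G)\le\iota(G)+\sigma_k(G)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:allpaths}]
Let the largest cut have $\frac12(1+\delta)e(G)$ edges, and let $\gamma e(G)$ be the maximum in the statement. By Theorem~\ref{thm:main} and Lemma~\ref{lem:rounding}, optimality for all paths means that $\iota\to0$ and that $\sigma_k^*\to0$ for every $k$. For $z=u+iv$ with $u$ and $v$ real,
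\[
z^*Mz=u^\T Au+v^\T Av+\kappa\,u^\T(A-A^\T)v.
\]
If the entries of $u$ and $v$ lie in $[-1,1]$, then multilinearity gives
\[
u^\T Au,\ v^\T Av\ge-\delta e(G),\qquad|u^\T(A-A^\T)v|\le4\gamma e(G).
\]
So $\sigma_k^*\le2\delta+4\kappa\gamma$. Taking $Y=V(G)$ shows that $\iota\le2\gamma$. This proves sufficiency.

Conversely, vectors $z$ with entries $\pm1$ show that $\delta\le\sigma_k^*$. The vectors $z=(\one_X\pm i\one_Y)/\sqrt2$ show that $\kappa\gamma/2\le1+\sigma_k^*$. Hence $\delta\to0$, and $\limsup\gamma\le2\tan(\pi/k)$ for every $k\ge3$.
\end{proof}

\section{Short edges in optimal hosts}\label{sec:lower}

Let $V(G)=[n]$ and $\beta=2/k$, so that $\kappa=\cot(\pi\beta/2)$. The sector condition forces a host with many edges on one scale to have many edges on far smaller scales as well. Write $e_{\le L}(G)$ for the number of edges of length at most $L$.

\begin{proposition}[Scale inequality]\label{prop:scale}
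For all $0<h\le L$,
\[
\frac1\pi\Bigl(\frac hL\Bigr)^{\beta}e_{\le L}(G)\le4k\,s_k(G)e(G)+\frac\pi2\sum_{e\in E(G)}\min\Bigl\{1,\frac h{|e|}\Bigr\}^{1+\beta}.
\]
\end{proposition}

\begin{proof}
Lemma~\ref{lem:rotation} with $z_x=\exp(-i\xi x)$ gives, for every real $\xi$,
\[
-\sum_{e\in E(G)}\re\bigl((1-i\kappa)\exp(-i\xi|e|)\bigr)\le4k\,s_k(G)e(G).
\]
Integrate this over $\xi>0$ against the non-negative function $\xi^{\beta-1}(e^{-h\xi}-e^{-L\xi})/\Gamma(\beta)$, whose integral is at most $h^{-\beta}$. We have
\[
\frac1{\Gamma(\beta)}\int_0^\infty\xi^{\beta-1}e^{-\zeta\xi}\,d\xi=\zeta^{-\beta}\qquad(\re\zeta>0),
\]
and $\re((1-i\kappa)\zeta^{-\beta})=Q_\beta(\zeta)$ when $\im\zeta>0$. Therefore
\[
\sum_eQ_\beta(L+i|e|)\le4k\,s_k(G)e(G)h^{-\beta}+\sum_eQ_\beta(h+i|e|).
\]
By Lemma~\ref{lem:trig}, every term on the left is positive, and it is at least $L^{-\beta}/\pi$ when $|e|\le L$. The same lemma gives $h^\beta Q_\beta(h+it)\le\frac\pi2\min\{1,h/t\}^{1+\beta}$ for $t>0$. Multiply through by $h^\beta$.
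\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:law}]
Suppose that $e(G)\ge pn^2$, and write $s=s_k(G)$. We may assume $16\pi ks\le1$. By Lemma~\ref{lem:drift} with $g_x=x/n$, the mean edge length is at most $n\sqrt{32s}$. In particular $s>0$, and at least half of the edges have length at most $L=12n\sqrt s$.

Apply Proposition~\ref{prop:scale} with $h=L(16\pi ks)^{k/2}$. Its left side is at least $8ks\,e(G)$. There are at most $n$ edges of each length, so the sum on its right side is at most
\[
n\int_0^\infty\min\{1,h/t\}^{1+\beta}\,dt=nh(1+k/2)\le knh.
\]
Hence $4ks\,pn^2\le\frac\pi2knh$. Substituting the value of $h$, we obtain
\[
p\le\frac{3\pi}2(16\pi k)^{k/2}s^{(k-1)/2}.\qedhere
\]
\end{proof}

\section{Sharpness via fractional hosts}\label{sec:sharp}

In the hosts below, a pair at distance $t$ has weight roughly $t^{\beta-1}$ up to a cut-off $L$. The weights are tapered towards both ends of the vertex set. The taper spreads the unavoidable imbalance over all vertices, so that it costs $(L/n)^2$ instead of $L/n$.

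\begin{proposition}[Fractional hosts]\label{prop:host}
Let $0<\beta\le1$ and $0<\eps\le48^{-2}$. For some $n$ there are weights $w_{xy}\in(0,1]$ on the pairs of $[n]$, with sum $W\ge\eps^{1/\beta-1/2}n^2/96$, which have the following properties.
\begin{enumerate}[label=(\roman*)]
\item Let $S$ be any skew-symmetric operator on a Euclidean space with $\|S\|\le\cot(\pi\beta/2)$, let $a$ be any vector, and let $|v_x|\le1$ for all $x$. Then
\[
\sum_{x<y}w_{xy}\Phi_{a,S}(v_x,v_y)\le48(1+\pi|a|^2)\eps W.
\]
\item A triangle-free graph on a set $T\subseteq[n]$ has weight at most $\frac12\sum_{x<y\in T}w_{xy}+12\eps W$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $L=\eps^{-1/\beta}$, $n=\lceil L/\sqrt\eps\rceil\ge48L$ and $\theta=1-1/L$. Define $c_t$ by
\[
(1-\theta X)^{-\beta}=\sum_{t\ge0}c_tX^t.
\]
Then $c_0=1$ and $c_{t+1}/c_t=\theta(t+\beta)/(t+1)$. So the sequence $(c_t)$ is positive, decreasing and log-convex. Moreover $\sum c_t=L^\beta$ and $\sum tc_t\le L^{\beta+1}$. Let $\phi_x=\min\{x,n+1-x\}/n$ for $x\in[n]$, let $\phi_x=0$ for all other integers $x$, and set
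\[
w_{xy}=\phi_x\phi_yc_{y-x}.
\]
The function $\phi$ is $(1/n)$-Lipschitz and $\sum\phi_x^2\ge n/12$. Hence $\sum_x\phi_x\phi_{x+t}\ge n/12-t$, and
\begin{equation}\label{eq:W}
W\ge\frac n{12}(L^\beta-1)-L^{\beta+1}\ge\frac{nL^\beta}{48}=\frac n{48\eps}.
\end{equation}
Since $n\le2L/\sqrt\eps$, this gives the stated bound on $W$.

To prove (i), we add the diagonal terms $x=y$, with weights $\phi_x^2$. As $\Phi_{a,S}(v,v)=-|v|^2$, this lowers the sum by at most $n$. Put $u_x=\phi_xv_x$, write $\hat g(\xi)=\sum_xg_xe^{-ix\xi}$, and let $\int$ denote the mean over $\xi\in[0,2\pi]$. For finitely supported sequences $g$ and $g'$,
\[
\sum_{x\le y}c_{y-x}\,\bar g_xg'_y=\int K\,\overline{\hat g}\,\hat g',
\qquad\text{where }K=\zeta^{-\beta}\text{ and }\zeta=1-\theta e^{i\xi}.
\]
The quadratic terms sum to $\int\re\bigl(K\,\hat u^*(S-I)\hat u\bigr)$. The number $\hat u^*S\hat u$ is purely imaginary, with modulus at most $\cot(\pi\beta/2)|\hat u|^2$. So these terms contribute at most $-\int Q_\beta(\zeta)|\hat u|^2$. With $g_x=\langle a,u_x\rangle$, the linear terms sum to
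\[
\sum_{x\le y}c_{y-x}(\phi_xg_y-g_x\phi_y)
=-2\int\im K\cdot\im\bigl(\overline{\hat\phi}\,\hat g\bigr)
\le2|a|\int|\im K|\,|\hat\phi|\,|\hat u|.
\]
Completing the square at each $\xi$, we obtain
\[
\sum_{x<y}w_{xy}\Phi_{a,S}(v_x,v_y)\le n+|a|^2\int\frac{(\im K)^2}{Q_\beta(\zeta)}\,|\hat\phi|^2.
\]
Now $|\zeta|\ge\re\zeta\ge1/L$ and $|\im\zeta|\le|1-e^{i\xi}|$. Thus Lemma~\ref{lem:trig} gives
\[
\frac{(\im K)^2}{Q_\beta(\zeta)}\le\frac\pi2\,\frac{(\im\zeta)^2}{|\zeta|^{1+\beta}\re\zeta}\le\frac\pi2L^{\beta+2}|1-e^{i\xi}|^2.
\]
By Parseval's identity, $\int|1-e^{i\xi}|^2|\hat\phi|^2=\sum_x(\phi_{x+1}-\phi_x)^2\le2/n$. The sum in (i) is therefore at most $n+\pi|a|^2L^{\beta+2}/n$. Now (i) follows from~\eqref{eq:W} and $(L/n)^2\le\eps$.

To prove (ii), note that convexity gives
\[
c_t=\sum_{r\ge1}\gamma_r\max\{r-t,0\},\qquad\gamma_r=c_{r-1}-2c_r+c_{r+1}\ge0.
\]
Here $\max\{r-t,0\}$ is the number of intervals of $r$ consecutive integers that contain a given pair at distance $t$. For each such interval $I$, the Motzkin--Straus theorem~\cite{MS} bounds the sum of $\phi_x\phi_y$ over the edges of a triangle-free graph on $T\cap I$ by
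\[
\frac14\Bigl(\sum_{x\in T\cap I}\phi_x\Bigr)^2=\frac12\sum_{x<y\in T\cap I}\phi_x\phi_y+\frac14\sum_{x\in T\cap I}\phi_x^2.
\]
Sum these bounds over all intervals, with coefficients $\gamma_r$. The diagonal terms total at most $c_0n/4\le12\eps W$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:law}]
We may assume that $p$ is small in terms of $k$. Use Proposition~\ref{prop:host} with $\beta=2/k$ and $\eps=(100p)^{2/(k-1)}$. Then $W/n^2>p$. By Lemmas~\ref{lem:spectrum} and~\ref{lem:surplus} and property (i), every $\Pvec_{k+1}$-free graph on $[n]$ has weight at most $(\lambda_k+O_k(\eps))W$. Apply Lemma~\ref{lem:weighted}.
\end{proof}

The triangle-tail $Q_{2,b}$ is the monotone path on $[b+3]$ together with the edge $13$.

\begin{corollary}[Triangle-tails]
For every $b\ge1$,
\[
\frac12\le\rlt(Q_{2,b};p)\le\frac12+O_b\bigl(p^{2/(2b-1)}\bigr).
\]
\end{corollary}

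\begin{proof}
The lower bound comes from a largest cut. For the upper bound let $p$ be small, and use Proposition~\ref{prop:host} with $\beta=1/b$ and $\eps=(100p)^{2/(2b-1)}$.

Let $H$ be a $Q_{2,b}$-free graph on $[n]$. We use Chen's role split~\cite[Lemma~5.1]{Chen}. Let $T$ be the set of vertices at which a monotone path with $b$ edges starts, and let $R=[n]\setminus T$. Then no edge goes forward from $R$ to $T$, the graph $H[T]$ is triangle-free, and $H[R]$ is $\Pvec_{b+1}$-free.

Label $R$ by $[b]$ so that the labels increase along edges. Let $v_x\in\mathbb R^b$ be the unit vector of the label of $x$ if $x\in R$, and let $v_x=0$ if $x\in T$. Put $r_x=\langle\one,v_x\rangle$, and let $U$ and $S_0$ have order $b$. By (ii), the weight of $H$ is at most
\[
12\eps W+\sum_{x<y}w_{xy}\Bigl(\tfrac12(1-r_x)(1-r_y)+(1-r_x)r_y+v_x^\T Uv_y\Bigr).
\]
By~\eqref{eq:U}, the bracket equals $\frac12+\frac12\Phi_{\one,S_0}(v_x,v_y)$. Since $\|S_0\|=\cot(\pi/2b)$, property (i) and Lemma~\ref{lem:weighted} finish the proof.
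\end{proof}

\section{Rich-level forcing for every ordered graph}\label{sec:general}

Fix $F$, $f$, $\eps$ and $q\ge4$ as in Theorem~\ref{thm:general}, and write $\lambda=\lambda(F)$. Put
\[
m=fq^{f+1},\qquad h=q2^{q^2m},\qquad P=32q^4h.
\]
Then $(P+1)^m\le2^{2q^2m^2}=2^{2f^2q^{2f+4}}$. Let $G$ be a graph on $V=\{0,1\}^d$ with at least $(P+1)^m$ levels of density at least $\lambda+\eps$. We call these levels \emph{rich}.

We shall choose $m$ rows of vertices, from right to left, and a random $q$-tuple $X$ to the left of all of them. Each row will imitate the adjacencies of $X$ to the earlier rows. The edges from $X$ to a row then form a template that is realized in $G$, and this template will often have weight above $\lambda$.

\subsection*{The random construction}

\emph{Windows.} Let $n_m=1$ and $n_{j-1}=Pn_j+1$, so that $n_0\le(P+1)^m$. Let $I_0$ be a set of $n_0$ rich levels. For $j=1,\ldots,m$, remove the least element of $I_{j-1}$, cut the rest into $P$ consecutive blocks of size $n_j$, and let $I_j$ be a uniformly random block. Write $\ell_j=\min I_j$ and $t=\ell_m$.

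\emph{Cells.} Independently of the windows, choose $z\in V$ uniformly. Let $J_s$ be the set of vertices that share their first $s$ coordinates with $z$, and let $R_j=J_{\ell_j-1}\setminus J_{\ell_j}$. Step $j$ is \emph{active} if $z_{\ell_j}=0$. In that case $R_j$ lies to the right of $J_{\ell_j}$, and hence to the right of every later $R_{j'}$.

\emph{Heads.} We construct partitions $\mathcal B_j$ of $V^q$ into boxes $B=B^1\times\cdots\times B^q$, starting from $\mathcal B_0=\{V^q\}$. If step $j$ is not active, let $\mathcal B_j=\mathcal B_{j-1}$. If it is active, then for every $B\in\mathcal B_{j-1}$ and every $b\in[q]$ with $B^b\cap R_j\ne\emptyset$, choose a \emph{head} $y_j(B,b)\in B^b\cap R_j$, uniformly and independently. Split each $B$ into at most $2^{q^2}$ boxes, according to which coordinates of a tuple are adjacent to which heads of $B$. This defines $\mathcal B_j$.

At most $h$ heads are chosen in total. Let $\mathcal P_j$ be the partition of $V$ according to adjacency to all heads chosen in the first $j$ steps. It has at most $2^h$ classes, and every side of a box in $\mathcal B_j$ is a union of its classes.

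\emph{Rows.} Finally choose $X=(x_1,\ldots,x_q)$ uniformly from $J_t^q$. For an active step $j$, let $B$ be the box of $\mathcal B_{j-1}$ containing $X$. If all $q$ heads $y_{j,b}=y_j(B,b)$ exist, let $D_j$ be the digraph on $[q]$ with arcs
\[
\{(a,b):a\ne b,\ x_ay_{j,b}\in E(G)\}.
\]
In all other cases let $D_j$ have no arcs.

\subsection*{The embedding}

Let $\Delta_j$ be the total variation distance between the distributions of the $\mathcal P_{j-1}$-class of a uniform vertex of $J_t$ and of a uniform vertex of $R_j$.

\begin{lemma}[Entropy smoothing]\label{lem:entropy}
For every $j\in[m]$ we have $\E\Delta_j\le1/(4q^2)$.
\end{lemma}

\begin{proof}
Condition on $I_0,\ldots,I_{j-1}$, on the first $\ell_{j-1}$ coordinates of $z$, and on the heads of the first $j-1$ steps. This fixes $\mathcal P_{j-1}$. The remaining coordinates of $z$ are still uniform and independent of the remaining windows.

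Let $\mu_s$ be the class distribution in $J_s$. For $s\ge\ell_{j-1}$ these distributions form a martingale. Let $\eta_s\in[0,h]$ be the expected entropy of $\mu_s$, in natural units. For $s\le s'$, the martingale property gives
\[
\E\,\mathrm{KL}(\mu_{s'}\,\|\,\mu_s)=\eta_s-\eta_{s'}.
\]
In particular $\eta_s$ is non-increasing. The $P$ candidates for $I_j$ occupy disjoint ranges of levels, so the mean of $\eta_{\ell_j-1}-\eta_{\max I_j}$ is at most $h/P$.

Both $\ell_j$ and $t$ lie in $I_j$. By Pinsker's and Jensen's inequalities, each of $\mu_{\ell_j}$ and $\mu_t$ has expected total variation distance at most $\sqrt{h/2P}$ from $\mu_{\ell_j-1}$. The class distribution in $R_j$ is $2\mu_{\ell_j-1}-\mu_{\ell_j}$, which is exactly as far from $\mu_{\ell_j-1}$ as $\mu_{\ell_j}$ is. Thus $\E\Delta_j\le\sqrt{2h/P}=1/(4q^2)$.
\end{proof}

\begin{lemma}[Dense rows]\label{lem:dense}
For every $j\in[m]$, the digraph $D_j$ has more than $\lambda q^2$ arcs with probability at least $1/q$.
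\end{lemma}

\begin{proof}
Condition on all windows, on $z$, and on the heads of the first $j-1$ steps, and suppose that step $j$ is active. The tuple $X$ and the heads of step $j$ are then independent. Write $B(\cdot)$ for the box of $\mathcal B_{j-1}$ containing a given tuple. The $\mathcal P_{j-1}$-class of a coordinate of $X$ misses $R_j$ with probability at most $\Delta_j$. So some head of $B(X)$ is missing with probability at most $q\Delta_j$.

Fix $a\ne b$. Couple $x_b$ with a uniform vertex $x'\in R_j$ so that the two lie in the same class with probability $1-\Delta_j$. Do this independently of the other coordinates and of the heads. Let $X'$ be $X$ with $x_b$ replaced by $x'$. Then $B(X')=B(X)$ with probability at least $1-\Delta_j$.

Given the other coordinates and the box $B=B(X')$, the vertex $x'$ is uniform in $B^b\cap R_j$, because $B$ is a product set. The head $y_j(B,b)$ has the same conditional distribution. Hence $(x_a,y_j(B(X'),b))$ is distributed like $(x_a,x')$, which is uniform in $J_t\times R_j$. It follows that
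\[
\mathbb P\bigl((a,b)\in D_j\bigr)\ge\frac{e(J_t,R_j)}{|J_t||R_j|}-(q+1)\Delta_j.
\]

Now average, conditioning only on step $j$ being active, an event of probability $1/2$. The first term has mean at least $\lambda+\eps$, since every possible $\ell_j$ is rich. By Lemma~\ref{lem:entropy}, the second has mean at most $(q+1)/(2q^2)\le1/q$. The expected number of arcs is therefore at least
\[
q(q-1)(\lambda+\eps-1/q)\ge q^2(\lambda+\eps-2/q)\ge q^2(\lambda+2/q).
\]
As there are at most $q^2$ arcs, their number exceeds $\lambda q^2$ with conditional probability at least $2/q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $V(F)=[f]$. By Lemma~\ref{lem:dense}, there is an outcome in which at least $m/q=fq^f$ of the digraphs $D_j$ have more than $\lambda q^2$ arcs. With the uniform measure, each of these is a template of weight above $\lambda$, and so supports $F$. There are only $q^f$ maps $\psi:[f]\to[q]$. Hence a single $\psi$ works for $f$ steps $j_1>j_2>\cdots>j_f$. Put
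\[
u_i=y_{j_i,\psi(i)}\in R_{j_i}\qquad(1\le i\le f).
\]
Then $u_1<\cdots<u_f$.

Let $ii'$ be an edge of $F$ with $i<i'$. Then $(\psi(i),\psi(i'))$ is an arc of $D_{j_{i'}}$, so $x_{\psi(i)}$ is adjacent to $u_{i'}$. The vertices $u_i$ and $x_{\psi(i)}$ lie in the same side of the box of $\mathcal B_{j_i-1}$ containing $X$. Since $j_i-1\ge j_{i'}$, adjacency to $u_{i'}$ is constant on that side. Thus $u_iu_{i'}\in E(G)$, and $G$ contains $F$.

It remains to bound $\rlt(F;p)$ from above. Let $C=2^{2f^2q^{2f+4}}$ and $d=\lceil C/\eps\rceil$. Give each pair of level $\ell$ in $\{0,1\}^d$ the weight $2^{\ell-d}$. Every level has total weight $2^{d-1}$. An $F$-free graph has fewer than $C$ rich levels, so it carries at most a proportion $\lambda+2\eps$ of the weight. By Lemma~\ref{lem:weighted},
\[
\rlt(F;p)\le\lambda+2\eps\qquad\text{whenever }p\le2^{-d-1}.
\]
Since $\log d=O_f(\eps^{-2f-4})$, the stated bound follows.
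\end{proof}

\section{A logarithmic obstruction}\label{sec:log}

Hosts that are optimal for \emph{all} ordered graphs do share a feature with the binary construction: their edges are spread thinly over many scales. Let $F_0$ be the matching on $[6]$ with edges $16$, $23$ and $45$. King et al.~\cite{King} showed that $\rlt(F_0)=0$.

\begin{proposition}
Let $G$ be a host on $[n]$. For every $L>0$, at most $\exlt(G,F_0)$ edges of $G$ have length in $[L,2L)$. Consequently
\[
\rlt(F_0;p)\ge\frac1{2\lceil\log_2(2/p)\rceil}.
\]
\end{proposition}

\begin{proof}
In a copy of $F_0$, the outer edge is longer than the two inner edges together. So the edges with length in $[L,2L)$ form an $F_0$-free graph. If $e(G)\ge pn^2$, then at least half of the edges have length in $[pn/2,n)$. This range is covered by $\lceil\log_2(2/p)\rceil$ intervals of the form $[L,2L)$.
\end{proof}

\section{Concluding remarks}

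The lower bounds in Theorems~\ref{thm:main} and~\ref{thm:law} hold for every $F$ that contains $\Pvec_{k+1}$ and has $\rlt(F)=\lambda_k$. By~\cite{BGI}, this includes every ordered forest whose longest monotone path has $k$ edges, and, for odd $k\ge3$, the monotone cycle on $k+1$ vertices. Optimal hosts for all these graphs are therefore asymptotically balanced and sectorial. We do not know what further conditions characterize them.

The main quantitative question left open is whether $\rlt(F;p)-\rlt(F)$ is at most $(\log(1/p))^{-c}$, for some $c=c(F)>0$, for every $F$. The second logarithm in Theorem~\ref{thm:general} arises because each of the $m$ rows uses a new nested window. It would disappear if one could show that polynomially many rich levels always force $F$.

\end{document}
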